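\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\newcommand\ZZ{\mathbb Z}

\title[Root enumerators and higher Lie characters]
{Root enumerators and higher Lie characters:
Imprimitive reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that for every $k$ the function counting $k$th roots is a character of the reflection group $G(r,p,n)$. This solves Scharf's problem for the infinite family of complex reflection groups. The proof expresses twisted root counts as sums of characters induced from linear characters of Lehrer--Solomon type. The same characters give partial answers to the corresponding problem for alternating groups and to Courter's conjecture on Drinfeld doubles of symmetric groups.
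\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $k$ be a positive integer. The \emph{root enumerator} of $G$ is the class function
\[
\theta_k^G(z)=|\{\,x\in G\mid x^k=z\,\}|.
\]
By a theorem of Frobenius \cite[Problem~4.7]{Is}, it is an integer combination of irreducible characters. The coefficients are the $k$th Frobenius--Schur indicators of $G$, and they may be negative. Scharf's problem asks for which groups every $\theta_k^G$ is a character (\cite[pp.~101--102]{Sc2}, \cite[Problem~1.1]{AHR}). Kerber conjectured that the symmetric groups have this property. Scharf \cite{Sc1} proved the conjecture by showing that
\begin{equation}\label{eq:scharf}
\theta_k^{S_n}=\sum_w\Ind_{C_{S_n}(w)}^{S_n}\varphi_w ,
\end{equation}
where $w$ runs over representatives of the conjugacy classes with $w^k=1$ and $\varphi_w$ is a linear character of the centralizer. His results on wreath products \cite{Sc2} cover the reflection groups $G(r,1,n)$. The Weyl groups $G(2,2,n)$ of type $D$ were settled much later by Adin, Heged\H{u}s, and Roichman \cite{AHR}.

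In this paper we solve the problem for $G(r,p,n)$ for all $r$, $p$, and $n$. In particular, every root enumerator of an irreducible complex reflection group of rank at least nine is a character. We do not treat the exceptional groups. Some of these fail: $G_4\cong\mathrm{SL}_2(3)$ has a character with second indicator $-1$.

Our decompositions resemble those in the work of Bishop, Douglass, Pfeiffer, and R\"ohrle \cite{BDPR} on the Lehrer--Solomon conjecture \cite{LS}. They write the regular and Orlik--Solomon characters of a Coxeter group of rank at most eight as sums of characters induced from linear characters of centralizers, the two families differing by a sign twist. In type $D$ they restrict linear characters from type $B$, but not the ones that serve for type $B$ itself. We construct one family of linear characters in $G(r,1,n)$ for each character of $G(r,1,n)/G(r,p,n)$, and restrict them all. For $r=2$ the outcome is a variant of the formula in \cite{AHR}. Our use of M\"obius inversion follows the symmetric function proof of Scharf's theorem \cite[Exercise~7.69(c)]{St}.

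We apply these characters to two further problems, and there our results are only partial. The first is Scharf's problem for alternating groups, where the obstruction is an alternating sum of Orlik--Solomon characters. We solve it when the $2$-part of $k$ exceeds $n/2$. The second is Courter's conjecture \cite{Co} that all higher indicators of the Drinfeld double of $S_n$ are nonnegative. This is known for $k=2$ \cite{KMM} and has been checked by computer for small $n$ \cite{Co,Sch}. We prove it for all modules when $k$ belongs to an explicit family, and for all $k$ when the module belongs to an explicit family.

The results are stated in \S\ref{sec:state}. We deal with the groups $G(r,p,n)$ in \S\ref{sec:imp}, with alternating groups in \S\ref{sec:alt}, and with Drinfeld doubles in \S\ref{sec:double}.

\section{Statement of the main theorem}\label{sec:state}

Throughout, the zero function counts as a character, $\zeta_d=e^{2\pi i/d}$, and $\mu$ is the M\"obius function.

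If $w\in S_n$ has $m_d$ cycles of length $d$, then $C_{S_n}(w)\cong\prod_d Z_d\wr S_{m_d}$, where $Z_d$ is cyclic of order $d$. Let $\varphi_w$ be the linear character that takes the value $\zeta_d$ on each $d$-cycle of $w$ and is trivial on the groups $S_{m_d}$. This is the character $\varphi^A_\lambda$ of \cite[\S3.1]{BDPR}, and it is the character in \eqref{eq:scharf}. It can be evaluated as follows. Suppose $z$ commutes with $w$ and $O$ is an orbit of $\langle w,z\rangle$, consisting of $j$ cycles of $w$ of length $d$. Then $z^j$ agrees on $O$ with a power $w^{u}$, and
\begin{equation}\label{eq:phi}
\varphi_w(z)=\prod_O\zeta_d^{\,u}.
\end{equation}

Let $U_r$ be the group of $r$th roots of unity and let $W_n=G(r,1,n)=U_r\wr S_n$. For a monomial matrix $x\in W_n$, let $\delta(x)$ be the product of its nonzero entries. For $p$ dividing $r$, the group $G(r,p,n)$ is the kernel of $\delta^{r/p}$. For $c\in\ZZ/r$ define the twisted root enumerator
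\[
\theta_{k,c}(z)=\sum_{x\in W_n,\ x^k=z}\delta(x)^c .
\]

Suppose $w\in S_n$ and $w^k=1$. A \emph{$c$-labelling} of $w$ is a function $\gamma$ from the set of cycles of $w$, including fixed points, to $\ZZ/r$ such that
\[
(k/|C|)\,\gamma(C)=c\qquad\text{for every cycle $C$.}
\]
The centralizer of $w$ in $W_n$ consists of the products $a\sigma$, where $\sigma\in C_{S_n}(w)$ and $a$ is diagonal with a constant entry $a_C$ on each cycle $C$. Let $K_{w,\gamma}$ be the subgroup on which $\sigma$ preserves $\gamma$. It has the linear character
\[
\varphi_{w,\gamma}(a\sigma)=\varphi_w(\sigma)\prod_C a_C^{\gamma(C)} .
\]

\begin{theorem}\label{thm:main}
For all $r$, $n$, $k$ and all $c\in\ZZ/r$,
\[
\theta_{k,c}=\sum_{(w,\gamma)}\Ind_{K_{w,\gamma}}^{W_n}\varphi_{w,\gamma},
\]
where $(w,\gamma)$ runs over representatives of the $S_n$-orbits of pairs such that $w^k=1$ and $\gamma$ is a $c$-labelling of $w$.
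\end{theorem}

The indicator function of $G=G(r,p,n)$ in $W_n$ is $p^{-1}\sum_{pc=0}\delta^c$. Hence
\[
\theta_k^{G}=\frac1p\sum_{pc=0}\Res^{W_n}_{G}\theta_{k,c}.
\]
By the theorem, all multiplicities in $\theta_k^G$ are nonnegative. By Frobenius' theorem they are integers. Since root enumerators are multiplicative in direct products, we obtain the following.

\begin{corollary}\label{cor:main}
Every root enumerator of $G(r,p,n)$ is a character. The same holds for every finite complex reflection group with no exceptional irreducible factor.
\end{corollary}

For the alternating group $A_n$ we prove the next result. The case of odd $k$ is immediate from \eqref{eq:scharf}.

\begin{theorem}\label{thm:alt}
Suppose that $k$ is odd, or that the largest power of $2$ dividing $k$ is greater than $n/2$. Then $\theta_k^{A_n}$ is a character.
\end{theorem}

For a set of primes $\pi$, the $\pi$-part $k$ of $n!$ satisfies this hypothesis. For this $k$, the root enumerator vanishes off the $\pi'$-elements, and at a $\pi'$-element it counts the $\pi$-elements of the centralizer. When $\pi$ is a single prime, Robinson \cite{Ro} has conjectured that this function is a character of every finite group, and even a projective one. Theorem~\ref{thm:alt} gives the first assertion for alternating groups. It says nothing about the second.

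Finally, for $g\in S_n$ write $C(g)=C_{S_n}(g)$ and define a class function on $C(g)$ by
\[
N_{k,g}(z)=|\{\,x\in S_n\mid x^k=(gx)^k=z\,\}| .
\]
The simple modules of the Drinfeld double $D(S_n)$ are indexed by pairs $(g,\chi)$, with $g$ a class representative and $\chi$ an irreducible character of $C(g)$. For fixed $g$, their $k$th indicators are the multiplicities of the irreducible characters in $N_{k,g}$ \cite{KSZ,IMM}. These multiplicities are integers \cite[\S6]{IMM}. Thus Courter's conjecture says that every $N_{k,g}$ is a character. Put
\[
\mathcal X=\{\,x\in S_n\mid x^k=(gx)^k=1\,\}\qquad\text{and}\qquad E_x=C(g)\cap C(x).
\]

\begin{theorem}\label{thm:double}
The function $N_{k,g}$ is a character in each of the following cases.
\begin{enumerate}
\item For every prime $\ell$ dividing $k$, every power $\ell^b\le n$ divides $k$. In this case, for every $g$,
\[
N_{k,g}=\sum_x\Ind_{E_x}^{C(g)}\bigl(\varphi_x|_{E_x}\bigr),
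\]
where $x$ runs over representatives of the $C(g)$-orbits on $\mathcal X$.
\item The cycles of $g$ of length at least two have distinct lengths, and $k$ is arbitrary.
\end{enumerate}
\end{theorem}

\section{Imprimitive groups}\label{sec:imp}

\subsection{The characteristic map}

Let $P_j(\xi)$, for $j\ge1$ and $\xi\in U_r$, be commuting indeterminates. A cycle of $z\in W_n$ has \emph{type} $(j,\xi)$ if it has length $j$ and its entries have product $\xi$. Let $\Psi(z)$ be the product of the $P_j(\xi)$ over the types of the cycles of $z$. For a class function $\theta$ on $W_n$ set
\[
\ch\theta=\frac1{|W_n|}\sum_{z\in W_n}\theta(z)\Psi(z).
\]
Cycle types determine conjugacy classes, so $\ch$ is injective. For a character $\varphi$ of a subgroup $K$ we have $\ch\Ind_K^{W_n}\varphi=|K|^{-1}\sum_{u\in K}\varphi(u)\Psi(u)$.

We use the exponential formula in the following form. Let $K$ be a finite group and let $f_1,f_2,\dots$ be class functions on $K$. For $u\in K\wr S_m$, let $F(u)$ be the product of the values $f_i(\kappa)$ over the cycles of $u$, where $i$ is the length of the cycle and $\kappa$ is its cycle product. Then
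\begin{equation}\label{eq:exp}
\sum_{m\ge0}\frac1{|K\wr S_m|}\sum_{u}F(u)
=\exp\sum_{i\ge1}\frac1{i|K|}\sum_{\kappa\in K}f_i(\kappa).
\end{equation}

Let $\psi_i$ be the algebra endomorphism with $\psi_iP_j(\xi)=P_{ij}(\xi)$, and put $H[F]=\exp\sum_{i\ge1}\psi_i(F)/i$. For a divisor $f$ of $k$ define
\[
Q_j(f)=\frac1r\sum_{\xi\in U_r}\xi^c\,P_j(\xi^{k/f})^f ,
\]
so that $\psi_iQ_j(f)=Q_{ij}(f)$.

\subsection{The characters $\varphi_{w,\gamma}$}

Suppose that $w\in S_d$ is a $d$-cycle with label $\gamma\in\ZZ/r$. Then $K_{w,\gamma}=U_r\times\langle w\rangle$, where $U_r$ is the group of scalars. If $w^i$ has order $e$, then $\eta w^i$ has $d/e$ cycles, each of type $(e,\eta^e)$. The sum of $\zeta_d^i$ over these $i$ is $\mu(e)$. Hence the characteristic of the induced character is
\[
L_{d,\gamma}=\frac1{rd}\sum_{\eta\in U_r}\eta^\gamma\sum_{e\mid d}\mu(e)\,P_e(\eta^e)^{d/e}.
\]

\begin{lemma}\label{lem:L}
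If $d$ divides $k$, then
\[
\sum_{(k/d)\gamma=c}L_{d,\gamma}=\frac1d\sum_{e\mid d}\mu(e)\,Q_e(d/e).
\]
\end{lemma}

\begin{proof}
Put $t=k/d$. For $\eta\in U_r$ we have
\[
\sum_{t\gamma=c}\eta^\gamma=\sum_{\xi^t=\eta}\xi^c .
\]
Indeed, the Fourier coefficient of the right side at $\gamma$ is $r^{-1}\sum_\xi\xi^{c-t\gamma}$, which is $1$ if $t\gamma=c$ and $0$ otherwise. So the sum in the lemma equals
\[
\frac1{rd}\sum_{\xi\in U_r}\xi^c\sum_{e\mid d}\mu(e)\,P_e(\xi^{te})^{d/e}.
\]
The result follows because $te=k/(d/e)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We apply $\ch$ to each side and sum over $n\ge0$.

\smallskip\noindent\textsc{Step 1.}
Consider a cycle of type $(m,\xi)$ and put $f=\gcd(m,k)$. Its $k$th power is a product of $f$ cycles of type $(m/f,\xi^{k/f})$. We have $\ch\theta_{k,c}=|W_n|^{-1}\sum_x\delta(x)^c\,\Psi(x^k)$. Writing $m=jf$ and applying \eqref{eq:exp} with $K=U_r$ gives
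\begin{equation}\label{eq:left}
\sum_{n\ge0}\ch\theta_{k,c}
=\exp\sum_{f\mid k}\ \sum_{\gcd(j,k/f)=1}\frac{Q_j(f)}{jf}.
\end{equation}

\smallskip\noindent\textsc{Step 2.}
The orbit of a pair $(w,\gamma)$ is determined by the numbers $m(d,\beta)$ of cycles of length $d$ with label $\beta$. These are arbitrary nonnegative integers indexed by the pairs with $d\mid k$ and $(k/d)\beta=c$. Moreover,
\[
K_{w,\gamma}\cong\prod_{d,\beta}(U_r\times Z_d)\wr S_{m(d,\beta)} .
\]
Take a cycle of length $i$ in one of these wreath products, with cycle product $\kappa\in U_r\times Z_d$. It contributes to $\varphi_{w,\gamma}$ the value at $\kappa$ of the one-cycle character defining $L_{d,\beta}$. It contributes $\psi_i\Psi(\kappa)$ to $\Psi$. By \eqref{eq:exp}, the generating series of the right side of the theorem is therefore $\prod_{d,\beta}H[L_{d,\beta}]$. By Lemma~\ref{lem:L}, its logarithm is
\[
\sum_{i\ge1}\sum_{d\mid k}\sum_{e\mid d}\frac{\mu(e)}{id}\,Q_{ie}(d/e)
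=\sum_{f\mid k}\sum_{j\ge1}\frac{Q_j(f)}{jf}\sum_{e\mid\gcd(j,k/f)}\mu(e),
\]
where we substituted $j=ie$ and $f=d/e$. The innermost sum is $1$ if $\gcd(j,k/f)=1$ and $0$ otherwise. So this is the logarithm of \eqref{eq:left}, and the theorem follows. \qed

\section{Alternating groups}\label{sec:alt}

Let $\epsilon$ be the sign character of $S_n$. If $k$ is odd, then $\epsilon(x^k)=\epsilon(x)$, so $\theta_k^{A_n}$ is the restriction of the character $\theta_k^{S_n}$. For the rest of this section $k$ is even.

\subsection{The signed enumerator}

Put $\theta_k^-(z)=\sum_{x^k=z}\epsilon(x)$. Then
\begin{equation}\label{eq:An}
\theta_k^{A_n}=\tfrac12\Res^{S_n}_{A_n}\bigl(\theta_k^{S_n}+\theta_k^-\bigr).
\end{equation}
Take $r=1$ in \S\ref{sec:imp} and identify $P_j(1)$ with the power sum $p_j$. Then $\ch$ is the Frobenius characteristic and $H[F]=\sum_mh_m[F]$. Writing $L_d=L_{d,0}$, we have
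\[
R:=\sum_{n\ge0}\ch\theta_k^{S_n}
=\exp\sum_{m\ge1}\frac{p_{m/f}^{\,f}}{m}
=H\Bigl[\sum_{d\mid k}L_d\Bigr],
\qquad f=\gcd(m,k).
\]
The series for $\theta_k^-$ has an extra factor $(-1)^{m-1}$ in the $m$th summand. Since $k$ is even, $m\equiv f\pmod 2$. Hence
\begin{equation}\label{eq:inverse}
\sum_{n\ge0}\ch\theta_k^-=\sigma(R^{-1}),
\end{equation}
where $\sigma$ is the automorphism $p_j\mapsto-p_j$. On Schur functions, $\sigma(s_\lambda)=(-1)^{|\lambda|}s_{\lambda'}$.

Expanding $R^{-1}=\prod_{d\mid k}\sum_m(-1)^me_m[L_d]$ in \eqref{eq:inverse} gives
\[
\theta_k^-=\sum_w\epsilon(w)\Ind_{C(w)}^{S_n}(\alpha_w\epsilon\varphi_w).
\]
Here $w$ is as in \eqref{eq:scharf} and $\alpha_w$ is the determinant on the fixed space of $w$. These induced characters are the summands of the Orlik--Solomon character \cite{LS,BDPR}. Thus we have to bound an alternating sum of Orlik--Solomon summands by the corresponding part of the regular character.

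\subsection{Proof of Theorem~\ref{thm:alt}}

Write $F\preceq G$ if $|\langle F,s_\lambda\rangle|\le\langle G,s_\lambda\rangle$ whenever $|\lambda|\le n$. This relation is preserved by products. Since $\theta_k^{S_n}$ vanishes on odd permutations, $s_\lambda$ and $s_{\lambda'}$ have the same coefficient in $R$. By \eqref{eq:An}, \eqref{eq:inverse}, and Frobenius' theorem, it suffices to show that $R^{-1}\preceq R$.

Littlewood's identities \cite[I.5, Examples 4 and 9]{Ma} state that
\[
H[p_1+e_2]=\sum_\lambda s_\lambda
\qquad\text{and}\qquad
H[p_1+e_2]^{-1}=\sum_{\lambda=\lambda'}\pm s_\lambda .
\]
If $F$ is the characteristic of a representation, then each $s_\lambda[F]$ is Schur positive. Therefore
\begin{equation}\label{eq:block}
H\bigl[F+e_2[F]\bigr]^{-1}\preceq H\bigl[F+e_2[F]\bigr].
\end{equation}

The function $L_d$ is the character of the degree $d$ part $\mathrm{Lie}_d(V)\subseteq V^{\otimes d}$ of a free Lie algebra \cite[Chapter~8]{Re}. The bracket $a\wedge b\mapsto a\otimes b-b\otimes a$ embeds $\bigwedge^2\mathrm{Lie}_d(V)$ in $\mathrm{Lie}_{2d}(V)$. So $L_{2d}-e_2[L_d]$ is Schur positive.

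Let $2^a$ be the largest power of $2$ dividing $k$. For each odd divisor $q$ of $k$ define
\[
F_{q,0}=L_q,\qquad F_{q,i}=L_{2^iq}-e_2[F_{q,i-1}]\quad(1\le i\le a).
\]
By induction on $i$, both $F_{q,i}$ and $L_{2^iq}-F_{q,i}$ are Schur positive. We now have
\[
R=\prod_q\Bigl(H[F_{q,a}]\prod_{i=0}^{a-1}H\bigl[F_{q,i}+e_2[F_{q,i}]\bigr]\Bigr).
\]
The function $F_{q,a}$ is homogeneous of degree $2^aq>n/2$. Hence $H[F_{q,a}]^{\pm1}$ agrees with $1\pm F_{q,a}$ in degrees at most $n$, and $H[F_{q,a}]^{-1}\preceq H[F_{q,a}]$. Multiplying these relations and the relations \eqref{eq:block} gives $R^{-1}\preceq R$. \qed

\section{Drinfeld doubles}\label{sec:double}

Fix $g$ and $k$, and write $y=gx$. If $x^k=y^k=z$, then $z$ commutes with $x$, $y$, and $g$.

\subsection{Proof of Theorem~\ref{thm:double}(1)}

Let $\pi$ be the set of primes dividing $k$. By hypothesis, $x^k$ is a $\pi'$-element for every $x\in S_n$, and $x^k=1$ exactly when $x$ is a $\pi$-element. The value at $z\in C(g)$ of the sum of induced characters is
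\[
M(z)=\sum_{x\in\mathcal X\cap C(z)}\varphi_x(z).
\]

Suppose first that $z$ is a $\pi'$-element. For $x\in\mathcal X$ the values of $\varphi_x$ are $k$th roots of unity, so every term of $M(z)$ equals $1$. Choose $z_1\in\langle z\rangle$ with $z_1^k=z$. Then $x\mapsto xz_1$ is a bijection from $\mathcal X\cap C(z)$ to the set counted by $N_{k,g}(z)$. Hence $M(z)=N_{k,g}(z)$.

Now suppose that $z$ is not a $\pi'$-element, so that $N_{k,g}(z)=0$. Choose a cycle $\omega$ of $z$ whose length $s$ is divisible by a prime in $\pi$. Let $T\ne1$ be the Hall $\pi$-subgroup of $\langle\omega\rangle$. The cycles of $z$ generate an abelian normal subgroup of $C(z)$, so $T$ lies in a normal $\pi$-subgroup of $C(z)$. It follows that $\mathcal X\cap C(z)$ is a union of cosets $xT$. We show that each coset contributes zero to $M(z)$.

The orbit $O$ of $\langle x,z\rangle$ containing $\omega$ is the same for all $x$ in a given coset, and these elements agree outside $O$. Say $O$ consists of $d$ cycles of $z$. Then $x^d=z^h$ on $O$ for some $h\in\ZZ/s$. Replacing $x$ by $x\omega^i$ replaces $h$ by $h+i$. So as $x$ runs over the coset, $h$ runs once over the subgroup of $\ZZ/s$ of order $|T|$.

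Suppose $h$ has order $e$. Write $h=(s/e)b$ and choose $b'$ with $bb'\equiv1\pmod e$. On $O$, the permutation $x$ has $s/e$ cycles of length $de$, and $z^{s/e}=x^{db'}$. By \eqref{eq:phi}, the orbit $O$ contributes the factor $\zeta_e^{b'}$ to $\varphi_x(z)$. As $h$ varies, this factor runs once over all $|T|$th roots of unity. Their sum is zero, so $M(z)=0$. \qed

\subsection{Proof of Theorem~\ref{thm:double}(2)}

Call $x$ \emph{reduced} if every orbit of $\langle x,y\rangle$ contains a point moved by $g$. Let $N^\circ_{k,g}(z)$ be the number of reduced $x$ with $x^k=y^k=z$.

Given any solution of $x^k=y^k=z$, separate off the orbits on which $g$ is trivial. On these we have $x=y$. This shows that $N_{k,g}$ is the sum over $j$ of the class functions induced from $N^\circ_{k,g_j}\times\theta_k^{S_j}$, where $g_j$ is obtained from $g$ by deleting $j$ fixed points. By \eqref{eq:scharf} and the integrality of the indicators, it suffices to show that $N^\circ_{k,g}$ is a nonnegative combination of characters.

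Fix $z\in C(g)$ and let $\Omega$ be the set of cycles of $z$, including fixed points. For $x\in C(z)$, let $\bar x$ and $\bar y$ be the permutations of $\Omega$ induced by $x$ and $y$. Form the bipartite multigraph whose black vertices are the cycles of $\bar x$, whose white vertices are the cycles of $\bar y$, and whose edge set is $\Omega$.

For a vertex $v$, let $d_v$ be its degree and let $s_v$ be the common length of the cycles of $z$ in $v$. The number $s_v$ is constant on connected components. If $v$ is black, define $h_v\in\ZZ/s_v$ by $x^{d_v}=z^{h_v}$ on the points belonging to $v$. If $v$ is white, use $y$ instead of $x$. Call the pair $(x,z)$ \emph{good} if
\[
d_v\mid k\quad\text{and}\quad\gcd(k/d_v,s_v)=1\qquad\text{for all vertices $v$.}
\]

\begin{lemma}\label{lem:good}
The number $N^\circ_{k,g}(z)$ equals the number of reduced $x\in\mathcal X\cap C(z)$ such that $(x,z)$ is good.
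\end{lemma}

\begin{proof}
Goodness depends only on $\bar x$. So does being reduced, because $z$ permutes the orbits of $\langle x,y\rangle$ and preserves the support of $g$. We have $x^k=y^k=z$ if and only if $(x,z)$ is good and $h_v=(k/d_v)^{-1}$ for all $v$. For a good pair, $x^k=y^k=1$ if and only if $h_v=0$ for all $v$.

Fix a good $\bar x$ and consider a component of the graph with $m$ edges and $s_v=s$. The rational numbers $d_v/k$ have denominators prime to $s$. Their sum over the black vertices and their sum over the white vertices both equal $m/k$. Working inward from the leaves of a spanning tree, we can therefore choose $a(\omega)\in\ZZ/s$ for each edge $\omega$ so that
\[
\sum_{\omega\in v}a(\omega)=(k/d_v)^{-1}\qquad\text{for every vertex $v$.}
\]
Do this on each component and put $u=\prod_\omega\omega^{a(\omega)}$. Replacing $x$ by $xu$ replaces $y$ by $yu$, preserves $\bar x$, and adds $(k/d_v)^{-1}$ to each $h_v$. This gives the required bijection.
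\end{proof}

For a reduced $x\in\mathcal X$ put $B_x=\{\,z\in E_x\mid (x,z)\text{ is good}\,\}$. By Lemma~\ref{lem:good}, $N^\circ_{k,g}$ is the sum, over the $C(g)$-orbits of such $x$, of the functions induced from the indicator function of $B_x$ on $E_x$. We show that $E_x$ is abelian and that $B_x$ is a subgroup. The indicator function is then a positive multiple of $\Ind_{B_x}^{E_x}1$, which completes the proof.

By the hypothesis on $g$, every element of $E_x$ preserves each nontrivial cycle of $g$. Hence it preserves each orbit $O$ of $\langle x,y\rangle$. Thus $E_x=\prod_OE_O$, where $E_O$ is the centralizer of $\langle x,y\rangle$ in the symmetric group on $O$. The group $E_O$ acts freely on $O$ and preserves a cycle of $g$, so it is cyclic.

Goodness can be tested on each $O$ separately. Let $z\in E_O$ have order $s$. Let $D\subseteq O$ be a cycle of $x$ or of $y$, with stabilizer $E_D$ in $E_O$. The corresponding vertex has degree
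\[
d=\frac{|D|}{|E_D\cap\langle z\rangle|}=\frac{|D|}{\gcd(|E_D|,s)} .
\]
So $k/d$ is prime to $s$ if and only if $s$ is prime to $(k/|D|)\,|E_D|$. The good elements of $E_O$ are therefore those whose order is prime to a fixed integer. Since $E_O$ is cyclic, they form a subgroup. \qed

\end{document}
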